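\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ider}{\operatorname{Ider}}
\newcommand{\ob}{\operatorname{ob}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}

\title[A short proof of the finiteness of leaps]{A short proof of the finiteness of leaps of modules of integrable derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miyamoto proved that, for an algebra essentially of finite type over an algebraically closed field of positive characteristic, the chain of modules of $m$-integrable derivations reaches the module of $\infty$-integrable derivations after finitely many steps. We give a short, self-contained proof. The term-by-term estimates of the original argument are replaced by the invariance of one auxiliary ideal, and its induction on sheaves by an ascending chain of annihilators.
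\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hasse--Schmidt derivations (HS-derivations for short) go back to \cite{HS}; see also \cite[\S 27]{Mat}. For an algebra $R$ over a field $k$ and $1\le m\le\infty$, an HS-derivation of length $m$ is a $k$-algebra homomorphism
\[
D\colon R\to R[\![t]\!]/(t^{m+1}),\qquad x\mapsto \textstyle\sum_i D_i(x)t^i,
\]
with $D_0=\operatorname{id}$, where $t^\infty=0$. These form a group $\HS_k^m(R)$. The derivations that occur as $D_1$ are called \emph{$m$-integrable}. They form an $R$-module $\Der_k^m(R)$, studied in \cite{Mat82,Nar}, and we have
\[
\Der_k(R)=\Der_k^1(R)\supset\Der_k^2(R)\supset\dots\supset\Der_k^\infty(R)=:\Ider_k(R).
\]
An integer $m\ge2$ with $\Der_k^{m-1}(R)\ne\Der_k^m(R)$ is called a \emph{leap} of $R$.

Let $k$ be algebraically closed of characteristic $p>0$, and let $R$ be essentially of finite type. Narv\'aez Macarro asked whether the chain is stationary \cite[Question 3.6.5]{Nar}. Tirado Hern\'andez showed that every leap is a power of $p$ \cite{Tir1}. Finiteness of leaps was obtained for unibranch curves in \cite{NT} and for reduced curves in \cite{BT}. Miyamoto \cite{Miy2}, building on his obstruction theory \cite{Miy1}, then settled the general case. We know of no other proof in that generality. Our purpose is to give a simpler proof of his results, which are the following.

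\begin{theorem}[= Theorem \ref{thm:main}]\label{intro1}
There is a power $q$ of $p$, depending on $R$, such that
\[
\Der_k^q(R)=\Der_k^{q+1}(R)=\dots=\Ider_k(R).
\]
\end{theorem}

An element of $\HS_k^n(R)$ is called $m$-integrable if it is the truncation of an element of $\HS_k^m(R)$. We prove \cite[Theorem 1.2]{Miy2} with a linear bound, which is implicit in the proof given there.

\begin{theorem}[= Theorem \ref{thm:linear}]\label{intro2}
There is a power $q$ of $p$ such that, for every integer $n\ge1$, each $qn$-integrable element of $\HS_k^n(R)$ is $\infty$-integrable. In particular, $D\in\HS_k^n(R)$ is $\infty$-integrable if and only if it is $m$-integrable for all integers $m\ge n$.
\end{theorem}

\begin{corollary}[= Corollary \ref{cor:loc}]
For every multiplicative subset $S\subset R$, we have $\Ider_k(S^{-1}R)=S^{-1}\Ider_k(R)$.
\end{corollary}

\begin{theorem}[= Theorem \ref{thm:schemes}]
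If $X$ is a $k$-scheme essentially of finite type, then $\Der_k^m(\mathcal O_X)=\Ider_k(\mathcal O_X)$ for all sufficiently large $m$.
\end{theorem}

The strategy is Miyamoto's. One rescales an HS-derivation and cancels its successive obstructions by rescaled HS-derivations of bounded length. This shows that suitable multiples of $q$-integrable derivations never leap, and a finite-length argument, which originates in \cite{NT,BT}, concludes. The difficulty is to keep each new obstruction divisible enough to be cancelled in turn. In \cite[\S\S 3--4]{Miy2} this is done by bounding every term of the HS-derivation, using four Artin--Rees constants and three families of sequences that change at each step.

Two things are new here. First, writing $R=T/I$, we only ask that our HS-derivations of $T$ preserve one fixed ideal $I+sT$. This condition defines a group, so there is nothing to estimate when we compose. The mechanism is in the spirit of Tougeron's implicit function theorem \cite{Tou}, which we do not use. Second, this produces a single element $s$ that multiplies $q$-integrable derivations into $\infty$-integrable ones, and the global statement then follows in a few lines by considering annihilators. We need neither the Artin--Rees lemma, nor sheaves of obstructions, nor the theorem of \cite{Tir1}. The proofs of Theorems \ref{intro1} and \ref{intro2} assume only the group law on HS-derivations and elementary facts about noetherian rings.

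The paper is arranged as follows. Section 2 lifts the problem to a localized polynomial ring. Section 3 proves the two facts about obstructions that we need, both due to Miyamoto \cite{Miy1}. Section 4 contains the argument with the ideal $I+sT$ (Proposition \ref{prop:key}). Section 5 deduces the theorems.

In what follows, $k$ is algebraically closed of characteristic $p>0$, algebras are commutative with $1$, and multiplicative subsets contain $1$. A $k$-scheme is essentially of finite type if it has a finite open cover by spectra of $k$-algebras essentially of finite type.

\section{Preliminaries}

\begin{setting}\label{set:basic}
We write $R=T/I$, where $T\neq0$ is a localization of $k[x_1,\dots,x_d]$ and $I=(f_1,\dots,f_r)$. We put $G=\HS_k^\infty(T)$.
\end{setting}

The group law of $G$ is multiplication of the series $\sum D_it^i$ in $\operatorname{End}_k(T)[\![t]\!]$, that is, $(DE)_m=\sum_{i+j=m}D_i\circ E_j$ (see \cite[\S 27]{Mat}). A power series is a unit as soon as its constant term is. Hence an element $D\in G$ is specified by an arbitrary choice of series $D(x_a)\in x_a+tT[\![t]\!]$, $1\le a\le d$. Moreover, these series modulo $t^{m+1}$ determine $D_0,\dots,D_m$.

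\begin{definition}[cf.\ {\cite[\S 1.2]{Nar}}]
For $D\in G$, $y\in T$ and $n\ge1$, the substitutions $t\mapsto yt$ and $t\mapsto t^n$ give elements
\[
y\bullet D=\textstyle\sum_i y^iD_it^i,\qquad D[n]=\sum_i D_it^{ni}
\]
of $G$. For an ideal $J\subset T$ and $0\le m\le\infty$, we call $D$ \emph{$J$-logarithmic up to $m$} if $D_i(J)\subset J$ for all integers $i\le m$. When $m=\infty$ we just say \emph{$J$-logarithmic}.
\end{definition}

Each of these conditions defines a subgroup of $G$, because $(D^{-1})_i$ is a noncommutative polynomial in $D_1,\dots,D_i$ with integer coefficients. We set
\[
G_m=\{D\in G\mid D\text{ is $I$-logarithmic up to }m\},\qquad \Delta_m=\{D_1\mid D\in G_m\}.
\]
Thus $G_0=G$. Since $(DE)_1=D_1+E_1$ and $(y\bullet D)_1=yD_1$, the $\Delta_m$ form a descending chain of $T$-submodules of $\Der_k(T)\simeq T^{\oplus d}$, all containing $\Delta_\infty$.

\begin{lemma}[cf.\ {\cite[Proposition 1.3.4]{Nar}}]\label{lem:lift}
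For $1\le m\le\infty$, reduction modulo $I$ gives surjections $G_m\to\HS_k^m(R)$ and $\Delta_m\to\Der_k^m(R)$.
\end{lemma}

\begin{proof}
Given $\overline D\in\HS_k^m(R)$, define $D\in G$ by choosing $D(x_a)$ to lift $\overline D(x_a+I)$. The two homomorphisms $T\to R[\![t]\!]/(t^{m+1})$ induced by $D$ and $\overline D$ agree on the $x_a$, so they are equal. Hence $D$ lies in $G_m$ and reduces to $\overline D$.
\end{proof}

\section{On obstructions}

The results of this section are those of \cite[Propositions 2.12, 2.16 and 2.23]{Miy1}, written in coordinates. The averaging in Lemma \ref{lem:descent}, including the choice of scalars, also comes from that paper, where it is traced to \cite[Lemma 2.10]{Tir1}. We include full proofs.

\begin{definition}
Let $N=R^{\oplus r}$. For an integer $m\ge1$ and $D\in G_{m-1}$, put
\[
\ob_m(D)=\bigl(D_m(f_1),\dots,D_m(f_r)\bigr)\bmod I\ \in N,
\]
and let $O_m=\ob_m(G_{m-1})$.
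\end{definition}

\begin{lemma}\label{lem:ob}
The map $\ob_m\colon G_{m-1}\to N$ is a group homomorphism with kernel $G_m$. For $D\in G_{m-1}$, $y\in T$ and $n\ge1$, we have
\[
(y\bullet D)[n]\in G_{mn-1},\qquad \ob_{mn}\bigl((y\bullet D)[n]\bigr)=y^m\ob_m(D).
\]
In particular, $O_m$ is a subgroup of $N$ and $y^mO_m\subset O_m$.
\end{lemma}

\begin{proof}
For $D,E\in G_{m-1}$, $f\in I$ and $g\in T$, we have
\[
(DE)_m(f)\equiv D_m(f)+E_m(f),\qquad D_m(gf)\equiv gD_m(f)\pmod I,
\]
since all other summands lie in $I$. This proves the first assertion. The rest is immediate from the definitions.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $\ell$ be a prime dividing $m$, and let $D\in G_{m-1}$. Assume that either
\begin{enumerate}
\item $\ell\ne p$, or
\item $m$ is a power of $p$ and $D_1=0$.
\end{enumerate}
Then $\ob_m(D)\in O_{m/\ell}$.
\end{lemma}

\begin{proof}
Suppose that $D_j\ne0$ for some $j<m$ not divisible by $\ell$, and take the least such $j$. There are $\lambda_1,\dots,\lambda_h\in k$ with
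\[
\lambda_1^m+\dots+\lambda_h^m=1,\qquad \lambda_1^j+\dots+\lambda_h^j=0 .
\]
In case (1), take the $\ell$-th roots of unity, each multiplied by a fixed $m$-th root of $1/\ell$. In case (2), we have $j\ge2$ and $p\nmid j$, so there is $\eta\ne-1$ with $\eta^j=-1$; take $1/(1+\eta)$ and $\eta/(1+\eta)$.

Put $D'=(\lambda_1\bullet D)\cdots(\lambda_h\bullet D)\in G_{m-1}$. Then $\ob_m(D')=\ob_m(D)$ by Lemma \ref{lem:ob}, and
\[
D'_i=\sum_{i_1+\dots+i_h=i}\lambda_1^{i_1}\cdots\lambda_h^{i_h}\,D_{i_1}\circ\dots\circ D_{i_h}.
\]
If $\ell\nmid i$, every summand has an index not divisible by $\ell$. By the choice of $j$, we get $D'_i=0$ for all such $i<j$, and $D'_j=(\lambda_1^j+\dots+\lambda_h^j)D_j=0$.

Repeating this, we may assume that $D_i=0$ for all $i\le m$ not divisible by $\ell$. Define $E\in G$ by $E(x_a)=\sum_{i\le m/\ell}D_{\ell i}(x_a)t^i$. Then $E[\ell]$ and $D$ agree modulo $t^{m+1}$, so $E_i=D_{\ell i}$ for $i\le m/\ell$. Hence $E\in G_{m/\ell-1}$ and $\ob_{m/\ell}(E)=\ob_m(D)$.
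\end{proof}

\section{The local case}

Here we assume that the chain $(\Delta_m)$ is stationary after a localization. We show that a single denominator then suffices to integrate to infinite length.

\begin{setting}\label{set:local}
$S\subset T$ is a multiplicative subset and $q$ is a power of $p$ such that $S^{-1}\Delta_m=S^{-1}\Delta_q$ for every integer $m\ge q$.
\end{setting}

The ring $T^q=\{y^q\mid y\in T\}\simeq T$ is noetherian. As $k$ is perfect and $g/u=gu^{q-1}/u^q$, the monomials in the $x_a$ with all exponents less than $q$ generate $T$ over $T^q$. Thus $N$ is a noetherian $T^q$-module. By Lemma \ref{lem:ob}, $O_j$ is a $T^q$-submodule of $N$ whenever $j\mid q$.

\begin{lemma}\label{lem:sigma}
There is $\sigma\in S$ such that, for all $m\ge1$ and $w\in N$,
\[
\sigma^{q+1}w\in O_m\quad\Longrightarrow\quad \sigma w\in O_{\gcd(m,q)}.
\]
\end{lemma}

\begin{proof}
For $j\mid q$, consider the saturation
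\[
\widetilde O_j=\{w\in N\mid y^qw\in O_j\text{ for some }y\in S\}.
\]
These are finitely many finitely generated $T^q$-modules. Hence there is $u\in S$ such that $\sigma=u^q$ satisfies $\sigma\widetilde O_j\subset O_j$ for all $j\mid q$. Since $\sigma^{q+1}w\in\widetilde O_j$ implies $w\in\widetilde O_j$, it suffices to prove that
\[
O_m\subset\widetilde O_{\gcd(m,q)}.
\]
We use induction on $m$. By case (1) of Lemma \ref{lem:descent}, we may assume that $m$ is a power of $p$. For $m\le q$ there is nothing to prove, so let $m>q$ and $D\in G_{m-1}$. As $D_1\in\Delta_q$, Setting \ref{set:local} provides $y\in S$ and $E\in G_m$ with $E_1=yD_1$. The element $(y\bullet D)E^{-1}\in G_{m-1}$ has vanishing coefficient of $t$, and its obstruction is $y^m\ob_m(D)$. By case (2) of Lemma \ref{lem:descent} and induction,
\[
y^m\ob_m(D)\in O_{m/p}\subset\widetilde O_q .
\]
Since $q\mid m$, it follows that $\ob_m(D)\in\widetilde O_q$.
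\end{proof}

\begin{proposition}\label{prop:key}
There is $s\in S$ with the following property. For every integer $n\ge1$ and every $D\in G_{qn}$, some element of $G_\infty$ agrees with $s\bullet D$ modulo $t^{n+1}$. In particular, $s\Delta_q\subset\Delta_\infty$.
\end{proposition}

\begin{proof}
Take $\sigma$ as in Lemma \ref{lem:sigma}, and put
\[
s=\sigma^{q+1},\qquad J=I+sT,\qquad K=\{F\in G\mid F\text{ is $J$-logarithmic}\}.
\]
Recall that $K$ is a group. We claim:
\begin{itemize}
\item[$(*)$] For every $m\ge1$ and $C\in K\cap G_{m-1}$, there is $F\in K\cap G_{m-1}$ such that $\ob_m(F)=\ob_m(C)$ and $F_i=0$ for $0<i<m/q$.
\end{itemize}
Indeed, $C_m(f_b)\in J$ for all $b$, so $\ob_m(C)=sw$ for some $w\in N$. Let $j=\gcd(m,q)$. By Lemma \ref{lem:sigma}, there is $E\in G_{j-1}$ with $\ob_j(E)=\sigma w$. Put
\[
y=\sigma^{q/j},\qquad F=(y\bullet E)[m/j]=\textstyle\sum_i y^iE_it^{im/j}.
\]
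Then $F_i=0$ for $0<i<m/q$. By Lemma \ref{lem:ob}, $F\in G_{m-1}$ and $\ob_m(F)=y^j\sigma w=sw$.

It remains to see that $F\in K$. Since $F\colon T\to T[\![t]\!]$ is a ring homomorphism, it is enough to check that it sends the generators $s,f_1,\dots,f_r$ of $J$ into $J[\![t]\!]$. As $\sigma$ divides $y$, we have $F(\sigma)\in\sigma T[\![t]\!]$, and hence $F(s)\in sT[\![t]\!]$. The coefficients $y^iE_i(f_b)$ of $F(f_b)$ also lie in $J$:
\begin{itemize}
\item for $i<j$, because $E_i(f_b)\in I$;
\item for $i=j$, because $y^jE_j(f_b)$ reduces modulo $I$ to the $b$-th entry of $sw$;
\item for $i>j$, because $s$ divides $y^{j+1}=\sigma^qy$.
\end{itemize}
This proves $(*)$.

Now let $D\in G_{qn}$ and put $D^{(qn)}=s\bullet D$. Its terms of positive index take values in $sT$, so $D^{(qn)}\in K\cap G_{qn}$. Given $m>qn$ and $D^{(m-1)}\in K\cap G_{m-1}$, apply $(*)$ to $C=D^{(m-1)}$ and set $D^{(m)}=D^{(m-1)}F^{-1}$. By Lemma \ref{lem:ob}, $D^{(m)}\in K\cap G_m$. This step changes only terms of index at least $m/q$, and $m/q>n$. Therefore each term of $D^{(m)}$ is eventually independent of $m$, and the limit is an element of $G_\infty$ that agrees with $s\bullet D$ modulo $t^{n+1}$. The last assertion is the case $n=1$.
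\end{proof}

\section{The global case}

We return to Setting \ref{set:basic}, with no further hypothesis.

\begin{theorem}\label{thm:main}
There is a power $q$ of $p$ such that $\Delta_q=\Delta_\infty$. Consequently,
\[
\Der_k^q(R)=\Der_k^{q+1}(R)=\dots=\Ider_k(R).
\]
\end{theorem}

\begin{proof}
The ideals $\mathfrak a_m=\operatorname{Ann}_T(\Delta_m/\Delta_\infty)$, for integers $m\ge1$, form an ascending chain. Let $\mathfrak a=\mathfrak a_M$ be its largest member, and suppose that $\mathfrak a\ne T$. Choose a prime $\mathfrak p$ minimal over $\mathfrak a$ and put $S=T\setminus\mathfrak p$. The module $S^{-1}(\Delta_M/\Delta_\infty)$ is finitely generated over the artinian ring $T_{\mathfrak p}/\mathfrak aT_{\mathfrak p}$, so it has finite length. Hence the chain $(S^{-1}\Delta_m)_{m<\infty}$ is stationary, and Setting \ref{set:local} holds for some $q$. Proposition \ref{prop:key} gives $s\notin\mathfrak p$ with $s\in\mathfrak a_q\subset\mathfrak a\subset\mathfrak p$, a contradiction.

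Thus $\Delta_M=\Delta_\infty$, and any power $q\ge M$ of $p$ will do. The assertion about $R$ follows from Lemma \ref{lem:lift}.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $q$ be as in Theorem \ref{thm:main}. For every integer $n\ge1$, each $qn$-integrable element of $\HS_k^n(R)$ is $\infty$-integrable.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lift}, such an element is induced by some $D\in G_{qn}$. Setting \ref{set:local} holds with $S=\{1\}$, so Proposition \ref{prop:key} applies with $s=1$. The resulting element of $G_\infty$ induces the required element of $\HS_k^\infty(R)$.
\end{proof}

The next statement is \cite[Corollary 2.3.5]{Nar} for finite $m$; we recall the argument for that case as well.

\begin{corollary}\label{cor:loc}
Let $S\subset R$ be a multiplicative subset and let $1\le m\le\infty$. Under the identification $\Der_k(S^{-1}R)=S^{-1}\Der_k(R)$, we have
\[
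\Der_k^m(S^{-1}R)=S^{-1}\Der_k^m(R).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} for $R$ and for $S^{-1}R$, we may assume that $m$ is finite. We may also assume that $0\notin S$. Let $S'\subset T$ be the preimage of $S$, and let $T'=S'^{-1}T\supset T$. Elements of $G$ extend uniquely to $T'$, and this gives the inclusion $\supset$.

Conversely, by Lemma \ref{lem:lift}, an element of $\Der_k^m(S^{-1}R)$ is induced by $D_1$ for some $D\in\HS_k^\infty(T')$ that is $IT'$-logarithmic up to $m$. Choose $y\in S'$ with $yD_i(x_a)\in T$ and $yD_i(f_b)\in I$ for all $a,b$ and $1\le i\le m$. The first condition shows that $y\bullet D$ agrees modulo $t^{m+1}$ with the extension of some $E\in G$, and the second shows that $E\in G_m$. Since $D_1=y^{-1}E_1$, we obtain the inclusion $\subset$.
\end{proof}

Let $X$ be a $k$-scheme essentially of finite type, and let $1\le m\le\infty$. By Corollary \ref{cor:loc}, the modules of $m$-integrable derivations of its affine charts glue to a coherent subsheaf $\Der_k^m(\mathcal O_X)$ of the tangent sheaf, with stalks $\Der_k^m(\mathcal O_{X,x})$. We write $\Ider_k(\mathcal O_X)$ when $m=\infty$.

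\begin{theorem}\label{thm:schemes}
There is an integer $M$ such that $\Der_k^m(\mathcal O_X)=\Ider_k(\mathcal O_X)$ for all $m\ge M$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} to each of finitely many affine charts covering $X$, and take the largest $q$.
\end{proof}

As in \cite{Miy2}, finiteness of leaps passes to perfect fields.

\begin{corollary}
An algebra $A$ of finite type over a perfect field $k_0$ of characteristic $p$ has finitely many leaps over $k_0$.
\end{corollary}

\begin{proof}
If $L/k_0$ is a separable field extension, then the finitely generated $k_0$-algebra $A$ and the $L$-algebra $A\otimes_{k_0}L$ have the same leaps \cite[Corollary 3.29 of the arXiv version]{Tir2}. Take for $L$ an algebraic closure of $k_0$ and apply Theorem \ref{thm:main}.
\end{proof}

\end{document}
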